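# Fused currents for arbitrary convex orders and Kac–Moody types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguţ and Tsymbaliuk constructed fused currents as duals of specialization maps of shuffle algebras, in types ADE and for Auslander–Reiten orders, and proved a commutation relation for minimal pairs of roots. We construct fused currents for every reduced word in every symmetrizable Kac–Moody type. We prove a PBW theorem and a Levendorskii–Soibelman relation for all pairs of roots. In finite type we prove the minimal pair relation for every convex order. In types ADE we identify our currents with those of Ding and Khoroshkin, which settles the conjectures of Neguţ and Tsymbaliuk about them.

## 1. Introduction

### 1.1. Setting

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, $b_{ij}=(\alpha_i,\alpha_j)=d_ia_{ij}$, and $\mathbb K=\mathbb Q(q)$. We write $\mu\ge0$ if $\mu\in\sum_i\mathbb N\alpha_i$. Variables have colours in $I$, and a variable of colour $i$ has weight $\alpha_i$. Put
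$$\zeta(Z,Z')=\prod_{z\in Z,\,z'\in Z'}\frac{z-q^{-b_{ij}}z'}{z-z'},\qquad g(Z,Z')=\frac{\zeta(Z',Z)}{\zeta(Z,Z')}=\prod_{z\in Z,\,z'\in Z'}\frac{q^{-b_{ij}}z-z'}{z-q^{-b_{ij}}z'},$$
where $i,j$ are the colours of $z,z'$. The shuffle product of colour-symmetric rational functions is
$$(R*R')(Z)=\sum_{Z=Z_1\sqcup Z_2}R(Z_1)R'(Z_2)\zeta(Z_1,Z_2).$$

Let $\mathcal S=\bigoplus\mathcal S_{\nu,d}$ be the algebra generated by the functions $e_{i,d}=z^d$, with $z$ of colour $i$. It is graded by weight and degree, and $\mathcal S_\nu=0$ unless $\nu\ge0$. Each $\mathcal S_\nu$ is a module over the ring $P_\nu$ of colour-symmetric Laurent polynomials. Each $R\in\mathcal S_\nu$ equals $r/\prod(z-z')$ with *numerator* $r\in P_\nu$, the product being over pairs of variables of different colours.

Let $\widehat U=\bigoplus\mathcal S_{\nu,d}^*$, with the product recalled in §2. In finite type, $\mathcal S\cong U_q(L\mathfrak n^+)$ and $\widehat U$ is the completion of $U_q(L\mathfrak n^-)$ used in [NT]; see [NT, Theorems 2.6, 2.7 and Proposition 2.33].

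We encode a coloured multiset of powers of $q$ as a vector $X\in\mathbb N[\tau^{\pm1}]^I$. The point $q^a$ of colour $i$ is written $\tau^a\epsilon_i$. The multiset rescaled by $x$ is written $xX$.

A **current** with **support** $X$ of weight $\nu$ is a series $F(x)=\sum_dF_dx^{-d}$, with $F_d\in\mathcal S_{\nu,-d}^*$, such that
$$\langle pR,F(x)\rangle=p(xX)\,\langle R,F(x)\rangle\qquad(p\in P_\nu,\ R\in\mathcal S_\nu).$$
Its **specialization map** is $R\mapsto\langle R,F(x)\rangle\in\mathbb K[x^{\pm1}]$. For example, the Drinfeld current $f_i(x)$ is given by $\langle R,f_i(x)\rangle=R(x)$. For currents with supports $X,X'$ we put
$$[F(x),F'(y)]=F(x)F'(y)-g(xX,yX')\,F'(y)F(x),$$
with $g$ expanded in powers of $y/x$. Let $\delta^{(r)}(z)=\sum_{n\in\mathbb Z}n^rz^n$ and $\delta=\delta^{(0)}$.

### 1.2. Previous results

Given a convex order in finite type, a pair of positive roots $\alpha<\beta$ is *minimal* if $\alpha+\beta$ is a root that is not a sum of two roots strictly between $\alpha$ and $\beta$.

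* Ding and Khoroshkin [DK] defined fused currents in types ADE through a braid group action on a completed quantum affine algebra.
* Neguţ and Tsymbaliuk [NT, Theorem 1.6] treat types ADE and orders refining an Auslander–Reiten order. They construct specialization maps whose dual series satisfy $[f_\alpha(x),f_\beta(y)]=\delta(x/y)f_{\alpha+\beta}(x)$ for minimal pairs.
* Specialization maps and the associated PBW bases are known for particular Lyndon orders in type $A$ [Ts] and in types $B,C,D,G_2$ [HT1, HT2]. PBW bases for orders that interleave the different roots are known in all finite types [NT2].

The paper [NT] conjectures that the Ding–Khoroshkin currents lie in $\widehat U$ (Conjecture 2.30), satisfy a minimal pair relation for every convex order (Conjecture 2.31), and match the currents of [NT] (Conjecture 3.17). It also conjectures that their specialization maps are derivatives evaluated at points $xq^a$ (§1.4), and it asks for a Kac–Moody theory (§1.7). To my knowledge these questions were open.

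### 1.3. Main results

Fix a reduced word $(i_1,\dots,i_N)$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$, and order the roots by $\beta_1<\dots<\beta_N$. With $\tau_i=\tau^{d_i}$, define $\mathbb Z[\tau^{\pm1}]$-linear maps
$$\sigma_i\epsilon_i=-\epsilon_i,\qquad\sigma_i\epsilon_j=\tau_i^{-2}\epsilon_j+\sum_{k=1}^{-a_{ij}}\tau_i^{\,a_{ij}+2k-2}\epsilon_i\quad(j\ne i).$$
These are Chari's braid operators [C], up to a shift. Put $X_{\beta_k}=\sigma_{i_1}\cdots\sigma_{i_{k-1}}\epsilon_{i_k}$. For $w$ in the Weyl group, define a right ideal and a left ideal
$$\mathcal I_w=\sum_{w^{-1}\mu\not\ge0}\mathcal S_\mu*\mathcal S,\qquad\mathcal J_w=\sum_{w^{-1}\nu\not\le0}\mathcal S*\mathcal S_\nu .$$
For $0\le k\le l\le N$, let $\mathcal N(k,l)=\mathcal I_{w_k}+\mathcal J_{w_l}$ and $\widehat U(k,l)=\mathcal N(k,l)^\perp$. In finite type with $w_N$ the longest element, $\mathcal N(0,N)=0$.

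**Theorem A** (any symmetrizable type, any reduced word).

**(a)** For $\beta=\beta_k$ there is a current $f_\beta$ with support $X_\beta$, unique up to a scalar, whose specialization map $\operatorname{spec}_\beta:\mathcal S_\beta\to\mathbb K[x^{\pm1}]$ is onto with kernel $\mathcal N(k-1,k)\cap\mathcal S_\beta$. It has the form $\operatorname{spec}_\beta(R)=x^{-e}(\mathcal Dr)(xX_\beta)$, where $e\in\mathbb N$ and $\mathcal D$ is a polynomial over $\mathbb K$ in the operators $z\partial_z$.

**(b)** Choose any $E_{s,d}\in\mathcal S_{\beta_s,d}$ with $\operatorname{spec}_{\beta_s}(E_{s,d})=x^d$. Then $\mathcal S/\mathcal N(k,l)$ has a basis formed by the products $E_{s_1,d_1}*\dots*E_{s_n,d_n}$ with $k<s_1\le\dots\le s_n\le l$, and $d_a\ge d_{a+1}$ whenever $s_a=s_{a+1}$. The space $\widehat U(k,l)$ is a subalgebra, and it is the closed span of the coefficients of ordered products of $f_{\beta_{k+1}},\dots,f_{\beta_l}$.

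**(c)** For every pair $\alpha=\beta_k<\beta=\beta_l$ there is a finite sum
$$[f_\alpha(x),f_\beta(y)]=\sum_{a\in\mathbb Z,\ r\ge0}\delta^{(r)}(q^ax/y)\,C_{a,r}(y),$$
where the coefficients of each $C_{a,r}$ lie in $\widehat U(k,l-1)$. This is the closed subalgebra generated by the currents strictly between $\alpha$ and $\beta$.

**(d)** Suppose the only way to write $\alpha+\beta$ as a sum of roots $\beta_s$ with $k<s<l$ is as a single root $\gamma$. Then
$$[f_\alpha(x),f_\beta(y)]=c\,\delta(q^ax/y)\,f_\gamma(q^ux)\tag{1}$$
for some $c\in\mathbb K$. If $c\ne0$, then $a,u$ are the unique integers with $\tau^uX_\gamma=X_\alpha+\tau^aX_\beta$.

**Theorem B** (any finite type, any convex order). The currents can be normalized so that $f_{\beta,0}$ restricts to Lusztig's root vector, in the sense of §5. Then (1) holds for every minimal pair, and $c\in\mathbb Z[q^{\pm1}]\setminus\{0\}$ is the Levendorskii–Soibelman constant. In types ADE, the exchange factor of a minimal pair is
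$$g(xX_\alpha,yX_\beta)=\frac{q^{a+1}x-q^{-1}y}{q^ax-y}.\tag{2}$$

In particular, every specialization map in finite type is an iterated simple residue.

**Theorem C** (types ADE). Let $T_i$ be the Ding–Khoroshkin automorphisms (§6).

**(a)** The fused current $T_{i_1}\cdots T_{i_{k-1}}f_{i_k}(x)$ has coefficients in $\widehat U$ and is a nonzero multiple of $f_{\beta_k}(x)$. These currents satisfy (1) and (2) for all minimal pairs, with $c\in\mathbb Z[q^{\pm1}]\setminus\{0\}$.

**(b)** The same holds for the currents $T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}f_{i_k}(x)$ and the reversed order, up to rescaling the variables by powers of $q$.

**(c)** If the order refines an Auslander–Reiten order, the series of [NT] attached to $\beta$ equals $c_\beta x^{n_\beta}f_\beta(q^{u_\beta}x)$, with $c_\beta\in\mathbb Q(q^{1/2})^\times$ and $n_\beta,u_\beta\in\mathbb Z$.

This proves Conjectures 2.30, 2.31 and 3.17 of [NT], with three necessary adjustments of convention listed in §6. We do not treat imaginary roots, and we do not prove $c\neq0$ outside finite type.

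The main tool is a reflection isomorphism (Theorem 3.1), a loop analogue of [Lu, Ch. 38]. Characterizing root vectors by vanishing conditions and transporting these by reflections follows the treatment of stable and cuspidal modules in [BKT, TW]. A geometric relative, for Yangians and preprojective cohomological Hall algebras, appears in [DPSSV]. We use no results from these three papers.

## 2. Preliminaries

For $R\in\mathcal S$, let $\Delta_n(R)$ be the sum, over all splittings of the weight into $n$ parts, of the expansions of
$$R(Z_1\sqcup\dots\sqcup Z_n)\Big/\prod_{a<b}\zeta(Z_a,Z_b)\qquad\text{in }|Z_1|\ll\dots\ll|Z_n|.$$
Cancelling $\zeta$-factors gives the **product rule**: $\Delta_n(R*R')$ is obtained from
$$\Delta_n(R)(Z_1,\dots,Z_n)\ \Delta_n(R')(Z_1',\dots,Z_n')\prod_{b<a}g(Z_b',Z_a)\tag{3}$$
by taking the shuffle product of the $Z_a$-part and the $Z_a'$-part in each slot $a$. The coefficients of the expansion of $g$ are colour-symmetric Laurent polynomials. By induction, each multihomogeneous component of $\Delta_n(R)$ therefore lies in $\mathcal S^{\otimes n}$.

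The product of $\widehat U$ is defined by $\langle R,u_1\cdots u_n\rangle=\langle\Delta_n(R),u_1\otimes\dots\otimes u_n\rangle$. Give each $\mathcal S_{\nu,d}^*$ the topology of pointwise convergence, with $\mathbb K$ discrete. Then multiplication is continuous, and the closure of a graded subspace is its double annihilator.

The spaces $\mathcal I_w^\perp$ and $\mathcal J_w^\perp$ are closed subalgebras. This follows from (3): if $w^{-1}\mu\not\ge0$ and $\mu=\mu_1+\mu_2$, then $w^{-1}\mu_a\not\ge0$ for some $a$, and likewise for $\not\le0$.

**Rationality.** Multiply $\Delta_n(R)$ by the numerators of all the $\zeta(Z_a,Z_b)$ with $a<b$. The result has finitely many components, so it lies in $\mathcal S^{\otimes n}$. Hence for currents $F_a$, the series $\langle R,F_1(x_1)\cdots F_n(x_n)\rangle$ is the expansion of a rational function, denoted
$$[R\,|\,F_1(x_1),\dots,F_n(x_n)].$$
Its denominator divides a product of factors $x_a-q^mx_b$ that is independent of $R$. Multiplying $R$ by $p\in P_\nu$ multiplies it by the value of $p$ on the union of the rescaled supports. By the definition of $g$,
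$$[R\,|\,F(x),F'(y)]=g(xX,yX')\,[R\,|\,F'(y),F(x)].\tag{4}$$
So $\langle R,[F(x),F'(y)]\rangle$ is the difference of the expansions of (4) in $|x|\ll|y|$ and in $|x|\gg|y|$.

**Lemma 2.1.** Extend $g$ bimultiplicatively to $\mathbb Z[\tau^{\pm1}]^I$. Then $g(x\sigma_iX,y\sigma_iX')=g(xX,yX')$.

*Proof.* The value of $g(xX,yX')$ at $x/y=\infty$ is $q^{-(\operatorname{wt}X,\operatorname{wt}X')}$. This is invariant, since $\sigma_i$ acts on weights by $s_i$. All zeros and poles lie in $q^{\mathbb Z}$, and the order at $x/y=q^m$ is the coefficient of $\tau^m$ in
$$\omega(X,X')=\sum_{j,k}X_j(\tau^{-1})X'_k(\tau)(\tau^{b_{jk}}-\tau^{-b_{jk}}).$$
The form $H=\omega/(\tau_i-\tau_i^{-1})$ is Hermitian, $H(\epsilon_i,\epsilon_i)=\tau_i+\tau_i^{-1}$, and
$$\sigma_iX=\tau_i^{-2}\big(X-\tau_iH(\epsilon_i,X)\epsilon_i\big).$$
Expanding shows that $\sigma_i$ preserves $H$. ∎

## 3. The reflection isomorphism

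Fix $i\in I$. Put $K_i=(\mathcal S*\mathcal S_{\alpha_i})^\perp$ and $K_i'=(\mathcal S_{\alpha_i}*\mathcal S)^\perp$. By (3), these are closed subalgebras.

**Theorem 3.1.** There is an isomorphism of topological algebras $\mathsf T_i:K_i\to K_i'$, preserving degrees and acting on weights by $s_i$, with the following properties.

1. If $w^{-1}\alpha_i$ and $w'^{-1}\alpha_i$ are positive, then $\mathsf T_i$ maps $(\mathcal I_w+\mathcal J_{w'})^\perp$ onto $(\mathcal I_{s_iw}+\mathcal J_{s_iw'})^\perp$.
2. It maps a nonzero current in $K_i$ with support $X$ to a current with support $\sigma_iX$.

The idea is that both algebras are generated by evaluations at strings of variables, and $\mathsf T_i$ replaces each string by its complement.

### 3.1. String currents

Put $t=q^{d_i}$ and $m_j=-a_{ij}$. A *string* is a triple $\xi=(j,k,x)$, where $j\ne i$, $0\le k\le m=m_j$, and $x$ is a variable. Let $\xi^\pm=(j,k\pm1,x)$, and let $p_s=xt^{2s-2-m}$ for $s\in\mathbb Z$. Define
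$$X_\xi=\{x\}\sqcup\{p_1,\dots,p_k\},\qquad Y_\xi=\{t^{-2}x\}\sqcup\{p_{k+1},\dots,p_m\},$$
where the first point has colour $j$ and the others have colour $i$. Thus $Y_\xi=\sigma_iX_\xi$. For $z$ of colour $i$, Lemma 2.1 and a telescoping product give
$$G(\xi,\xi'):=g(X_\xi,X_{\xi'})=g(Y_\xi,Y_{\xi'}),$$
$$\psi_\xi(z):=g(X_\xi,z)=g(z,Y_\xi)=t^{2k-m}\frac{(z-p_0)(z-p_{m+1})}{(z-p_k)(z-p_{k+1})}.$$
For $k<m$, the last formula shows that
$$\kappa_\xi:=\operatorname*{Res}_{z=p_{k+1}}\psi_{\xi^+}(z)\frac{dz}z=-\operatorname*{Res}_{z=p_{k+1}}\psi_\xi(z)\frac{dz}z\in\mathbb K^\times.\tag{5}$$

For $R$ with one variable $y$ of colour $j$ and variables $z_b$ of colour $i$, let $\overline R=R\prod_b(z_b/y-1)$. This is a Laurent polynomial, and
$$\overline{e_{i,d}*R}=\sum_bz_b^d\,\frac{z_b-t^my}{y}\prod_{c\ne b}\frac{z_b-t^{-2}z_c}{z_b-z_c}\ \overline R(\widehat{z_b}),$$
$$\overline{R*e_{i,d}}=\sum_bz_b^d\,\frac{t^mz_b-y}{y}\prod_{c\ne b}\frac{z_c-t^{-2}z_b}{z_c-z_b}\ \overline R(\widehat{z_b}),$$
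where a hat marks an omitted entry.

At $X_\xi$, every term of the second sum vanishes, and in the first sum only the term $z_b=p_k$ survives. At $Y_\xi$, every term of the first sum vanishes, and in the second only the term $z_b=p_{k+1}$ survives. Both surviving terms have nonzero coefficients.

Let $\varphi_\xi$ and $\varphi'_\xi$ be nonzero multiples of the currents $R\mapsto\overline R(X_\xi)$ and $R\mapsto\overline R(Y_\xi)$. They lie in $K_i$ and $K_i'$ respectively. We normalize them by $\varphi_{(j,0,x)}=f_j(x)$, $\varphi'_{(j,m,x)}=f_j(t^{-2}x)$, and
$$\langle e_{i,d}*R,\varphi_\xi\rangle=p_k^d\,\langle R,\varphi_{\xi^-}\rangle,\qquad\langle R*e_{i,d},\varphi'_\xi\rangle=\kappa_\xi\,p_{k+1}^d\,\langle R,\varphi'_{\xi^+}\rangle.\tag{6}$$

Let $\mathcal F$ be the space of families $\Phi$ of rational functions $\Phi(\xi_1,\dots,\xi_n)\in\mathbb K(x_1,\dots,x_n)$, indexed by all sequences of strings $\xi_a=(j_a,k_a,x_a)$ with $n\ge0$. Define $\rho,\rho':\mathcal S\to\mathcal F$ by
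$$\rho(R)(\xi_1,\dots,\xi_n)=[R\,|\,\varphi_{\xi_1},\dots,\varphi_{\xi_n}],\qquad\rho'(R)(\xi_1,\dots,\xi_n)=[R\,|\,\varphi'_{\xi_1},\dots,\varphi'_{\xi_n}].$$

### 3.2. The kernels

**Lemma 3.2.** We have $\ker\rho=\mathcal S*\mathcal S_{\alpha_i}$ and $\ker\rho'=\mathcal S_{\alpha_i}*\mathcal S$.

*Proof.* Inverting all variables is an anti-automorphism $\iota$ of $\mathcal S$. It exchanges the two kinds of strings, so it suffices to treat $\rho$. Since $K_i$ is a subalgebra, $\rho$ kills $\mathcal S*\mathcal S_{\alpha_i}$.

Let $A\subset\mathcal S$ consist of the elements that, in each variable of colour $i$, are regular at $0$ and vanish at $\infty$. This is a subalgebra containing all $e_{j,d}$ with $j\ne i$. We show that $\rho|_A$ is injective and that $\mathcal S=A+\mathcal S*\mathcal S_{\alpha_i}$.

*Injectivity.* Let $R\in A$ satisfy $\rho(R)=0$. Write $z_b$ for its variables of colour $i$ and $x_1,\dots,x_n$ for the others. Then $h=R\prod_{a,b}(z_b-x_a)$ is a polynomial of degree less than $n$ in each $z_b$, over $\mathbb K(x_1,\dots,x_n)$.

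For $(k_a)\in\mathbb N^n$, specialize $\sum k_a$ of the $z_b$ to the points $p_1(x_a),\dots,p_{k_a}(x_a)$, for $1\le a\le n$. We claim that $h$ becomes zero, and argue by descending induction on $\sum k_a$.

Suppose first that all $z_b$ are specialized. If every $k_a\le m_{j_a}$, the claim follows from $\rho(R)=0$. Otherwise it is the usual wheel condition. Indeed, in any linear ordering of the cycle $x_a,p_1,\dots,p_{m+1}$, some point precedes its cyclic successor. The corresponding $\zeta$-numerator vanishes, so every term in a product of generators contributes zero.

If some $z_b$ is not specialized, then by induction $h$ has the $n$ distinct roots $p_{k_a+1}(x_a)$ in that variable, and so it vanishes. Taking all $k_a=0$ gives $R=0$.

*Spanning.* The series $e_j(x)=\sum e_{j,d}x^{-d}$ satisfy
$$(q^{-b_{ij}}z-x)\,e_i(z)*e_j(x)=(z-q^{-b_{ij}}x)\,e_j(x)*e_i(z).\tag{7}$$
For $j\neq i$, let $\eta_k(x)$ be the class of $e_{i,0}^{*k}*e_j(x)$ in the left module $\mathcal S/\mathcal S*\mathcal S_{\alpha_i}$. We claim that
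$$(z-p_{k+1})\,e_i(z)\eta_k(x)=0,\quad\text{that is,}\quad e_{i,d}\,\eta_k(x)=p_{k+1}^d\,\eta_{k+1}(x).$$
For $k=0$ this is (7). Assume it for $k-1$, and put $h(z)=(z-p_{k+1})e_i(z)\eta_k(x)$. Applying (7) with both colours $i$ to $\eta_{k-1}(x)$ gives
$$h(z)\,\delta(p_k/z')=-h(z')\,\delta(p_k/z).$$
Comparing the coefficients of $(zz')^{-d}$ gives $h=0$, which proves the claim.

If $R\in A$ has weight $\mu$, then $e_{i,0}*R-q^{(\alpha_i,\mu)}R*e_{i,0}\in A$, since the two limits at infinity cancel. So each coefficient of $\eta_k(x)$ has a representative in $A$. By the claim,
$$\mathcal S_{\alpha_j+k\alpha_i}\subset A+\mathcal S_{\alpha_j+(k-1)\alpha_i}*\mathcal S_{\alpha_i}.$$
Let $B$ be the subalgebra generated by the $e_{i,d}$. Induction on $k$ gives $B*e_{j,d}\subset A*B$. Thus $A*B$ is a right ideal containing $1$, and $\mathcal S=A*B\subset A+\mathcal S*\mathcal S_{\alpha_i}$. ∎

### 3.3. The images

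Let $\mathcal S^0$ be the subalgebra generated by the $e_{l,0}$, $l\in I$.

**Lemma 3.3.** We have $\rho(\mathcal S_{\nu,d})=\rho'(\mathcal S_{s_i\nu,d})$ and $\rho(\mathcal S^0)=\rho'(\mathcal S^0)$. Moreover, put $M_{\mu,\nu}=\rho(\mathcal S_\mu*\mathcal S_\nu)$ and $M'_{\mu,\nu}=\rho'(\mathcal S_{s_i\mu}*\mathcal S_{s_i\nu})$. Then
$$M_{\mu,\nu}\subset\sum_{r\ge0}M'_{\mu-r\alpha_i,\,\nu+r\alpha_i},\qquad M'_{\mu,\nu}\subset\sum_{r\ge0}M_{\mu-r\alpha_i,\,\nu+r\alpha_i}.\tag{8}$$

*Proof.* Write $y_a$ and $y_a'$ for the points $p_{k_a}$ and $p_{k_a+1}$ of the string $\xi_a$. By (3) and (6),
$$\rho(e_{l,d}*R)=\mathsf L_{l,d}\,\rho(R),\qquad\rho'(R*e_{l,d})=\mathsf R_{l,d}\,\rho'(R),$$
where, for $j\ne i$, the values at $(\xi_1,\dots,\xi_n)$ are
$$\begin{aligned}
\mathsf L_{i,d}\Phi&=\sum_{a:\,k_a>0}y_a^d\prod_{b<a}\psi_{\xi_b}(y_a)\ \Phi(\dots,\xi_a^-,\dots),\\
\mathsf R_{i,d}\Phi&=\sum_{a:\,k_a<m_{j_a}}\kappa_{\xi_a}(y'_a)^d\prod_{b>a}\psi_{\xi_b}(y'_a)\ \Phi(\dots,\xi_a^+,\dots),\\
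\mathsf L_{j,d}\Phi&=\sum_{a:\,(j_a,k_a)=(j,0)}x_a^d\prod_{b<a}G(\xi_b,\xi_a)\ \Phi(\dots,\widehat{\xi_a},\dots),\\
\mathsf R_{j,d}\Phi&=\sum_{a:\,(j_a,k_a)=(j,m_j)}(t^{-2}x_a)^d\prod_{b>a}G(\xi_a,\xi_b)\ \Phi(\dots,\widehat{\xi_a},\dots).
\end{aligned}$$
Other values of $k_a$ do not occur in the last two lines, because $\varphi_\xi\in K_i$ and $\varphi'_\xi\in K_i'$.

*Commutators.* Compare the two compositions of an $\mathsf L$ acting on $\xi_a$ and an $\mathsf R$ acting on $\xi_c$, with $c\ne a$. If $a<c$, neither operator affects the coefficient of the other. If $c<a$, the two coefficients agree for the following reasons.

* For $\mathsf L_j,\mathsf R_{j'}$: each contains $G(\xi_c,\xi_a)$ exactly once.
* For $\mathsf L_j,\mathsf R_i$: we have $\psi_{\xi_a}(y'_c)\,G(\xi_c^+,\xi_a)=G(\xi_c,\xi_a)$.
* For $\mathsf L_i,\mathsf R_j$: we have $\psi_{\xi_c}(y_a)\,G(\xi_c,\xi_a^-)=G(\xi_c,\xi_a)$.
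* For $\mathsf L_i,\mathsf R_i$: we have $\psi_{\xi_c}(y_a)\,\psi_{\xi_a^-}(y'_c)=\psi_{\xi_a}(y'_c)\,\psi_{\xi_c^+}(y_a)$.

These identities follow from the bimultiplicativity of $g$ and from $g(Z,Z')g(Z',Z)=1$.

The two operators can act on the same string only in the case $\mathsf L_i,\mathsf R_i$. Hence all other pairs commute. By (5), the commutator $\mathsf L_{i,d}\mathsf R_{i,d'}-\mathsf R_{i,d'}\mathsf L_{i,d}$ is multiplication by
$$\sum_{z\ne0,\infty}\operatorname{Res}\ z^{d+d'}\Psi(z)\frac{dz}z,\qquad\Psi(z)=\prod_b\psi_{\xi_b}(z).$$
By the residue theorem, this is the difference of a coefficient of $\Psi$ at $\infty$ and a coefficient of $\Psi$ at $0$.

*Reordering.* We have $\Psi(z)=g(\bigsqcup X_{\xi_b},z)=g(z,\bigsqcup Y_{\xi_b})$. Each term of $\mathsf L_{l,d}$ removes one point $p$ of colour $l$ from $\bigsqcup X_{\xi_b}$, and depends on $d$ through the factor $p^d$. The same holds for $\mathsf R_{l,d}$ and $\bigsqcup Y_{\xi_b}$. So each term changes $\Psi$ by a fixed rational function of $p/z$, regular at $0$ and $\infty$.

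Consequently the coefficients of $\Psi$ can be moved to the right of any of our operators, at the cost of finite sums with shifted $d$. On $\mathbf 1=\rho(1)=\rho'(1)$ they act by scalars. Let $\mathcal L_\mu$ be the span of products of operators $\mathsf L_{l,d}$ with $\sum\alpha_l=\mu$, and define $\mathcal R_\nu$ similarly. We obtain
$$\mathcal L_\mu\mathcal R_\nu\mathbf 1\subset\sum_{r\ge0}\mathcal R_{\nu-r\alpha_i}\mathcal L_{\mu-r\alpha_i}\mathbf 1,\qquad\mathcal R_\nu\mathcal L_\mu\mathbf 1\subset\sum_{r\ge0}\mathcal L_{\mu-r\alpha_i}\mathcal R_{\nu-r\alpha_i}\mathbf 1.\tag{9}$$

*Conclusion.* The formulas give $\mathsf L_{i,d}\mathbf 1=\mathsf R_{i,d}\mathbf 1=0$, and
$$\mathsf R_{j,d}\mathbf 1\in\mathbb K^\times\,\mathsf L_{i,0}^{m_j}\mathsf L_{j,d}\mathbf 1,\qquad\mathsf L_{j,d}\mathbf 1\in\mathbb K^\times\,\mathsf R_{i,0}^{m_j}\mathsf R_{j,d}\mathbf 1.$$
Together with (9), this shows that $\rho(\mathcal S)$ is stable under all the $\mathsf R$, and $\rho'(\mathcal S)$ under all the $\mathsf L$. Both contain $\mathbf 1$, so they are equal. The gradings match because $\operatorname{wt}Y_\xi=s_i\operatorname{wt}X_\xi$.

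The same argument with $d=0$ throughout gives $\rho(\mathcal S^0)=\rho'(\mathcal S^0)$. In that case the commutator is $\Psi(\infty)-\Psi(0)$, a scalar on each weight space.

Finally, $M_{\mu,\nu}=\mathcal L_\mu\mathcal R_{s_i\nu}\mathbf 1$ and $M'_{\mu,\nu}=\mathcal R_{s_i\nu}\mathcal L_\mu\mathbf 1$, so (8) follows from (9). ∎

### 3.4. Proof of Theorem 3.1

By Lemmas 3.2 and 3.3, the rule
$$\langle R',\mathsf T_iu\rangle=\langle R,u\rangle\qquad\text{whenever }\rho(R)=\rho'(R')$$
defines a bicontinuous linear isomorphism $K_i\to K_i'$. It sends $\varphi_{\xi_1}\cdots\varphi_{\xi_n}$ to $\varphi'_{\xi_1}\cdots\varphi'_{\xi_n}$. By Lemma 3.2, the coefficients of these products span dense subalgebras. Hence $\mathsf T_i$ is multiplicative.

(1) The conditions $w^{-1}\mu\not\ge0$ and $w'^{-1}\nu\not\le0$ are each preserved by $(\mu,\nu)\mapsto(\mu-\alpha_i,\nu+\alpha_i)$. So (8) gives
$$\rho(\mathcal I_w)=\rho'(\mathcal I_{s_iw}),\qquad\rho(\mathcal J_{w'})=\rho'(\mathcal J_{s_iw'}).$$
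Since $\mathcal J_{w'}\supset\ker\rho$ and $\mathcal I_{s_iw}\supset\ker\rho'$, the assertion follows. Taking $w=1$, for which $\mathcal I_w=0$, we also obtain
$$\mathcal I_{s_i}=\mathcal S_{\alpha_i}*\mathcal S.\tag{10}$$

(2) Let $F$ be the given current. Let $p$ be the $n$-th power sum of the variables of one colour, for $n\in\mathbb Z$, extended additively to signed multisets. There is a linear combination $\tilde p$ of $n$-th power sums with $p(x\sigma_iX')=\tilde p(xX')$ for all $X'$. If $\rho(R)=\rho'(R')$, then $\rho(\tilde pR)=\rho'(pR')$. Hence
$$\langle pR',\mathsf T_iF(x)\rangle=p(x\sigma_iX)\,\langle R',\mathsf T_iF(x)\rangle.$$
Power sums generate the ring of colour-symmetric Laurent polynomials. So at $x=1$ this ring acts through a character, that is, by evaluation at a coloured multiset in $\overline{\mathbb K}^\times$. That multiset has the same power sums as $\sigma_iX$, and so equals it. ∎

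## 4. Proof of Theorem A

Let $i=i_1$, and let a superscript $\flat$ refer to the word $(i_2,\dots,i_N)$. By Theorem 3.1,
$$\mathsf T_i:\widehat U^\flat(k-1,l-1)\xrightarrow{\ \sim\ }\widehat U(k,l)\qquad(1\le k\le l).\tag{11}$$
Define $f_{\beta_s}=\mathsf T_{i_1}\cdots\mathsf T_{i_{s-1}}f_{i_s}$. We claim that this makes sense and that
$$f_{\beta_s}\text{ has coefficients in }\widehat U(k,l)\quad\text{for }k<s\le l.\tag{12}$$
For $s=1$ this holds because $w_l^{-1}\alpha_i<0$. For $s>1$ it follows by induction from (11) and the inclusion $\widehat U(1,l)\subset\widehat U(0,l)$.

### Part (a)

For $k=1$ the specialization map is the identity of $\mathbb K[x^{\pm1}]$. The assertions on support, kernel and image then follow from (11) and Theorem 3.1(2).

Two such maps differ by a degree-preserving $P_\beta$-linear automorphism of $\mathbb K[x^{\pm1}]$. The sum of all variables acts as a nonzero multiple of $x$, so this automorphism is a scalar.

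The numerators of elements of $\mathcal S_\beta$ form an ideal $J\subset P_\beta$. Let $\mathfrak m$ be the maximal ideal of $X_\beta$. At $x=1$, the map $\operatorname{spec}_\beta$ is a functional on $J$ killing $\mathfrak mJ$. By the Artin–Rees lemma it kills $J\cap\mathfrak m^n$ for large $n$, so it extends to $P_\beta/\mathfrak m^n$.

Composing with averaging over permutations gives a functional on all Laurent polynomials that kills the ideal generated by $\mathfrak m^n$. Such a functional is a finite sum of derivatives at the orderings of $X_\beta$. On symmetric polynomials these can all be moved to one ordering, which gives $\mathcal D$. Homogeneity gives the formula for general $x$, with $e$ the degree of the denominator of $R$.

### Part (b)

Let $\mathbf n=(n_{k+1},\dots,n_l)\in\mathbb N^{l-k}$. Take variables $x_{s,1},\dots,x_{s,n_s}$ of colour $i_s$, and put
$$\operatorname{spec}_{\mathbf n}(R)=\prod_s\prod_{a<b}\zeta(x_{s,a},x_{s,b})\cdot[R\,|\,f_{\beta_{k+1}}(x_{k+1,1}),\dots,f_{\beta_l}(x_{l,n_l})].$$
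Let $\Lambda_{\mathbf n}$ be the ring of Laurent polynomials symmetric in the $x_{s,a}$ for each $s$. Order the tuples $\mathbf n$ lexicographically.

**Lemma 4.1.** Let $\mathbf n=(n_s,\mathbf n')$ with $\mathbf n'=(n_{s+1},\dots,n_l)$. Put $G=e_{i_s,d_1}*\dots*e_{i_s,d_n}$ and $\widetilde G=E_{s,d_1}*\dots*E_{s,d_n}$. Then
$$\operatorname{spec}_{\mathbf n}(\widetilde G*R)=\begin{cases}0&\text{if }n_s<n,\\ G(x_{s,1},\dots,x_{s,n})\operatorname{spec}_{\mathbf n'}(R)&\text{if }n_s=n.\end{cases}$$

*Proof.* Let $F_1,F_2,\dots$ be the currents in the definition of $\operatorname{spec}_{\mathbf n}$. Apply (3) to $E_{s,d}*R$, and let $\mu_a$ be the weight of the variables of $E_{s,d}$ in slot $a$.

By (12), every $F_a$ kills $\mathcal I_{w_{s-1}}$. So a nonzero term has $w_{s-1}^{-1}\mu_a\ge0$ for all $a$. These vectors add up to the simple root $\alpha_{i_s}$, so all variables of $E_{s,d}$ lie in one slot $a$. The currents $f_{\beta_{s'}}$ with $s'>s$ kill $\mathcal I_{w_s}\supset\mathcal S_{\beta_s}*\mathcal S$, so $a\le n_s$. Using Lemma 2.1, we get
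$$[E_{s,d}*R\,|\,F_1,F_2,\dots]=\sum_{a\le n_s}x_{s,a}^d\prod_{b<a}g(x_{s,b},x_{s,a})\ [R\,|\dots,\widehat{F_a},\dots].$$
The same recursion computes $G/\prod_{a<b}\zeta(x_{s,a},x_{s,b})$. Iterating it proves the lemma. ∎

**Lemma 4.2.**

1. We have $\mathcal N(k,l)=\bigcap_{\mathbf n}\ker\operatorname{spec}_{\mathbf n}$.
2. If $\operatorname{spec}_{\mathbf m}(R)=0$ for all $\mathbf m<\mathbf n$, then $\operatorname{spec}_{\mathbf n}(R)\in\Lambda_{\mathbf n}$.

*Proof.* By (12), all the maps $\operatorname{spec}_{\mathbf n}$ kill $\mathcal N(k,l)$. We use induction on $l$, the case $l=0$ being trivial. For $k\ge1$, both statements are transported from the shorter word by (11).

Let $k=0$ and $\mathcal J=\mathcal J_{w_l}$. Suppose $R\in\mathcal S_{n\alpha_i}*\mathcal S+\mathcal J$. Write $R\equiv\sum_aG_a*R_a$ modulo $\mathcal J$, with linearly independent $G_a\in\mathcal S_{n\alpha_i}$. Lemma 4.1 gives
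$$\operatorname{spec}_{(n,\mathbf n')}(R)=\sum_aG_a\operatorname{spec}_{\mathbf n'}(R_a).\tag{13}$$
If this vanishes for all $\mathbf n'$, then the case $k=1$ and (10) give $R_a\in\mathcal S_{\alpha_i}*\mathcal S+\mathcal J$. Since $\mathcal J$ is a left ideal, $R\in\mathcal S_{(n+1)\alpha_i}*\mathcal S+\mathcal J$.

By induction on $n$, an element killed by every $\operatorname{spec}_{\mathbf m}$ with $m_1<n$ therefore lies in $\mathcal S_{n\alpha_i}*\mathcal S+\mathcal J$. Taking $n$ large proves (1). Formula (13) and the case $k=1$ prove (2). ∎

The products $e_{i,d_1}*\dots*e_{i,d_n}$ with $d_1\ge\dots\ge d_n$ are nonzero multiples of Hall–Littlewood polynomials. They form a basis of the symmetric Laurent polynomials [M, III.1–2].

By Lemma 4.1, the ordered monomials in (b) with $n_s$ factors of index $s$ are killed by $\operatorname{spec}_{\mathbf m}$ for $\mathbf m<\mathbf n$. The map $\operatorname{spec}_{\mathbf n}$ sends them to a basis of $\Lambda_{\mathbf n}$. Each weight involves finitely many $\mathbf n$, so Lemma 4.2 gives the basis statement. The description of $\widehat U(k,l)$ is dual to Lemma 4.2(1).

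### Part (c)

By (11) and Lemma 2.1 we may assume $k=1$, so $\alpha=\alpha_i$. The coefficients of $D(x,y)=[f_i(x),f_\beta(y)]$ lie in $\widehat U(0,l)$. By Lemma 4.1,
$$[e_{i,d}*R\,|\,f_i(x),f_\beta(y)]=x^d\langle R,f_\beta(y)\rangle.$$
This is a Laurent polynomial, so its two expansions agree. Hence $D$ kills $\mathcal S_{\alpha_i}*\mathcal S$, and by (10) its coefficients lie in $\widehat U(1,l)$.

A product of currents $f_{\beta_2},\dots,f_{\beta_l}$ of total weight $\alpha_i+\beta_l$ cannot contain $f_{\beta_l}$. By (b), the coefficients of $D$ therefore lie in $\widehat U(1,l-1)$.

By §2, $D$ is killed by a nonzero polynomial in $x/y$ with roots in $q^{\mathbb Z}$. Write $D=\sum_nD_n(y)(x/y)^n$ and solve the resulting linear recurrence. This gives a finite sum $D_n=\sum_{a,r}n^rq^{an}C_{a,r}$, where each $C_{a,r}$ is a finite linear combination of the $D_n$.

### Part (d)

Put $D=[f_\alpha(x),f_\beta(y)]$. By (b) and (c), $\langle\,\cdot\,,D\rangle=\Theta\circ\operatorname{spec}_\gamma$ for a degree-preserving linear map
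$$\Theta:\mathbb K[z^{\pm1}]\to\mathbb K[[x^{\pm1},y^{\pm1}]].$$
We may assume $\Theta\ne0$. Let $A,B,C\in\mathbb K^I$ be the values of $X_\alpha,X_\beta,X_\gamma$ at $\tau=q$. Acting by the sum of the variables of colour $j$ gives
$$C_j\,\Theta(zh)=(A_jx+B_jy)\,\Theta(h).\tag{14}$$

The vectors $A$ and $B$ are linearly independent, since at $q=1$ they become $\alpha$ and $\beta$. So one of the linear forms
$$C_{j'}(A_jx+B_jy)-C_j(A_{j'}x+B_{j'}y)$$
is nonzero. By (14) it kills the image of $\Theta$. Hence $\Theta(z^d)=c_dx^d\delta(\lambda x/y)$ for some $\lambda\in\mathbb K^\times$. By (14) again, $c_d=c\kappa^d$ with $c,\kappa\in\mathbb K^\times$. Thus
$$D=c\,\delta(\lambda x/y)f_\gamma(\kappa x).$$

Comparing the actions of $P_\gamma$ gives $\kappa X_\gamma=X_\alpha\sqcup\lambda X_\beta$. So $\kappa$ and $\lambda$ are powers of $q$. They are unique because $A$ and $B$ are independent. ∎

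## 5. Proof of Theorem B

Convex orders in finite type come from reduced words of the longest element [P]. Let $\alpha<\beta$ be a minimal pair and $\gamma=\alpha+\beta$.

The hypothesis of Theorem A(d) holds. Indeed, if a root is a sum of at least three positive roots, then two of them add up to a root, which lies between those two by convexity. So any decomposition of $\gamma$ into several roots strictly between $\alpha$ and $\beta$ can be shortened to one with two terms, contrary to minimality.

### The constant

Let $\theta_i$ be the generators of $U_q(\mathfrak n^-)$. Let $T_i^L$ be Lusztig's automorphism with
$$T_i^L\theta_j=\sum_{r+s=-a_{ij}}(-q^{d_i})^r\,\theta_i^{(s)}\theta_j\theta_i^{(r)},$$
and put $\theta_{\beta_k}=T^L_{i_1}\cdots T^L_{i_{k-1}}\theta_{i_k}$. For a minimal pair, the Levendorskii–Soibelman relation ([LS]; see [NT, (1.6)]) is
$$\theta_\alpha\theta_\beta-q^{-(\alpha,\beta)}\theta_\beta\theta_\alpha=c_{\alpha\beta}\,\theta_\gamma,\qquad c_{\alpha\beta}\in\mathbb Z[q^{\pm1}]\setminus\{0\}.\tag{15}$$

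For $u\in\widehat U$ of degree $0$, let $\pi(u)$ be its restriction to $\mathcal S^0$, viewed as a functional on words in the $e_{i,0}$. The expansion of $g(Z',Z)$ in $|Z'|\ll|Z|$ is a power series with constant term $q^{(\operatorname{wt}Z',\operatorname{wt}Z)}$. So by (3), on such words $\Delta_2$ equals Lusztig's twisted coproduct plus terms whose first factor has positive degree.

Hence $\pi$ is a homomorphism to the algebra dual to that coproduct. The elements $\theta_i=\pi(f_{i,0})$ generate a copy of $U_q(\mathfrak n^-)$ there [Lu, §1.2 and Theorem 33.1.3].

For currents $F,F'$ of weights $\mu,\nu$, the same observation gives $\pi(F'_nF_{-n})=0$ for $n>0$. Writing $\mathrm{CT}$ for the constant term, we obtain
$$\pi\big(\mathrm{CT}_{x,y}[F(x),F'(y)]\big)=\pi(F_0)\pi(F'_0)-q^{-(\mu,\nu)}\pi(F'_0)\pi(F_0).\tag{16}$$

We now arrange $\pi(f_{\gamma,0})=\theta_\gamma$ by induction on the height of $\gamma$. For simple roots this is a rescaling. For other $\gamma$, choose a minimal pair with sum $\gamma$. By (1), (15) and (16),
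$$c\,\pi(f_{\gamma,0})=c_{\alpha\beta}\,\theta_\gamma\ne0,$$
so $f_\gamma$ can be rescaled as required. The same identity then gives $c=c_{\alpha\beta}$ for every minimal pair.

### The exchange factor in types ADE

By Lemma 2.1, we may delete the first $k-1$ letters of the word and complete the rest to a reduced word of the longest element. So assume that $\alpha=\alpha_i$ is the smallest root and $\beta=\beta_l$. Note that $(\alpha,\beta)=-1$.

We claim that $f_\beta$ kills $\mathcal S*\mathcal S_{\alpha_i}$. Suppose not. Then some functional $R\mapsto\langle R*e_{i,d},f_{\beta,n}\rangle$ on $\mathcal S_{\beta-\alpha}$ is nonzero. It kills the right ideal $\mathcal I_{w_{l-1}}$, so it lies in $\widehat U(l-1,N)$. By Theorem A(b),
$$\beta-\alpha=\gamma_1+\dots+\gamma_m\qquad\text{with roots }\gamma_a>\beta.$$

Take $m$ minimal. By convexity, all $(\gamma_a,\gamma_b)\ge0$. Hence
$$6=(\beta-\alpha,\beta-\alpha)\ge2m,\qquad-3=(\beta-\alpha,\alpha)=\sum_a(\gamma_a,\alpha)\ge-m.$$
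So $m=3$, the $\gamma_a$ are pairwise orthogonal, and $(\gamma_a,\alpha)=-1$.

It follows that $\alpha+\sum_{a\in J}\gamma_a$ is a root for every $J\subset\{1,2,3\}$. For proper $J$ this root is smaller than $\beta$: otherwise, adding the remaining $\gamma_a$ one at a time would give $\beta>\beta$ by convexity. Thus
$$\gamma=(\alpha+\gamma_1)+(\alpha+\gamma_2+\gamma_3)$$
contradicts minimality. This proves the claim.

Now put $R=E_{l,0}*e_{i,0}$. The claim and (3) give $[R\,|\,f_\beta(y),f_i(x)]=1$. By (4),
$$[R\,|\,f_i(x),f_\beta(y)]=g(xX_\alpha,yX_\beta).$$
By (1), the two expansions of this function differ by a multiple of $\delta(q^ax/y)$. So it has at most one pole, which is simple and lies at $y=q^ax$. Its values at $x/y=\infty$ and $x/y=0$ are $q$ and $q^{-1}$. This gives (2). ∎

**Remark.** An exchange factor of degree one is special to types ADE. In type $B_2$, take $\alpha_i$ short, $d_i=1$, and the word $(i,j,i,j)$. The minimal pair $\alpha_i<\alpha_i+\alpha_j$ has supports $\epsilon_i$ and $\tau^{-2}\epsilon_i+\tau^{-4}\epsilon_j$, so
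$$g=\frac{(x-y)(x-q^{-6}y)}{(x-q^{-2}y)(x-q^{-4}y)}.$$

## 6. Proof of Theorem C

The $T_i$ are continuous automorphisms of a completion of the quantum affine algebra, into which $\widehat U$ embeds continuously ([DK, §2], [NT, Propositions 2.24 and 2.27]). In the notation of [NT], the formulas of [DK] for $j\ne i$ are
$$\begin{aligned}
&T_if_j(y)=\mathrm{CT}_x[f_i(x),f_j(q^{-2}y)],\quad T_i^{-1}f_j(y)=-\mathrm{CT}_x[f_j(q^2y),f_i(x)]&&(a_{ij}=-1),\\
&T_if_j(y)=f_j(q^{-2}y)&&(a_{ij}=0).
\end{aligned}\tag{17}$$

Three points of convention need attention.

1. The arXiv versions of [DK] and [NT] print the last formula without the shift $q^{-2}$. The shift is forced, because $T_i$ must preserve the quadratic relation between $f_j$ and $f_{j'}$ for adjacent $j,j'\ne i$.
2. The paper [NT] pairs the operators $T_i^{-1}$ with the order $\beta_1<\beta_2<\cdots$. In type $A_2$, formula (17) shows that this order goes with $T_i$, and its reverse with $T_i^{-1}$. Theorem C covers both families.
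3. The comparison with [NT] must allow $x$ to be rescaled by a power of $q$, since translating their height function has this effect.

### Part (a)

Let $a_{ij}=-1$. The two brackets in (17) are residues at the simple poles $x=q^{-1}y$ and $x=qy$. Thus
$$T_if_j(y)=c_1\,\varphi'_{(j,0,y)},\qquad T_i^{-1}f_j(y)=c_2\,\varphi_{(j,1,q^2y)},$$
with $c_1,c_2\in\mathbb K^\times$ independent of $j$.

Let $\chi$ be the character of the root lattice with $\chi(\alpha_i)=(c_1c_2)^{-1}$, with $\chi(\alpha_j)=c_1$ for $j$ adjacent to $i$, and with $\chi(\alpha_j)=1$ for all other $j$. Then $T_i\varphi_\xi=\chi(\operatorname{wt}X_\xi)\,\varphi'_\xi$ for every string $\xi$. The $\varphi_\xi$ generate $K_i$ topologically, so
$$T_iu=\chi(\nu)\,\mathsf T_iu\qquad\text{for all }u\in K_i\text{ of weight }\nu.$$
In particular, Theorem 3.1 shows independently of [DK] that (17) defines an isomorphism $K_i\to K'_i$. By induction, $\tilde f_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}f_{i_k}$ is a nonzero multiple of $f_{\beta_k}$.

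It remains to find this multiple. Since $\rho(\mathcal S^0)=\rho'(\mathcal S^0)$, the condition $\pi(u)=0$ implies $\pi(T_iu)=0$ for $u\in K_i$ of degree $0$. So $T_i$ induces a homomorphism on the image of these elements under $\pi$. By (16) and (17), this homomorphism fixes $\theta_j$ when $a_{ij}=0$, and for $a_{ij}=-1$ it sends
$$\theta_j\mapsto\theta_i\theta_j-q\theta_j\theta_i,\qquad\theta_j\theta_i-q\theta_i\theta_j\mapsto-\theta_j.$$

Up to a sign depending only on the weight, it therefore agrees with $T_i^L$ on the subalgebra generated by these elements. That subalgebra is $U_q(\mathfrak n^-)\cap(T_i^L)^{-1}U_q(\mathfrak n^-)$. For $i=i_1$ it contains $T^L_{i_2}\cdots T^L_{i_{k-1}}\theta_{i_k}$ [Lu, 38.1.6 and 40.1.3].

By induction, $\pi(\tilde f_{\beta,0})=\pm\theta_\beta$. So $\tilde f_\beta=\pm f_\beta$ in the normalization of Theorem B, which proves (a).

### Parts (b) and (c)

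Relation (1) with $c\ne0$ determines $f_\gamma$ from $f_\alpha$ and $f_\beta$. Induction on height therefore gives the following uniqueness statement. Suppose a family of currents, each multiplied by a power of $x$, satisfies minimal pair relations of the form (1) with nonzero constants, and is nonzero on simple roots. Then it agrees with $(f_\beta)$ up to scalars, powers of $x$, and rescalings of $x$ by powers of $q$.

By [NT, Theorem 1.6], this applies to the series of [NT]. This proves (c).

The transpose $\iota^*$ of inversion of variables is a continuous anti-automorphism of $\widehat U$. It sends $f_j(x)$ to $f_j(x^{-1})$ and exchanges $K_i$ with $K_i'$. Checking on generators with (17) shows that $\iota^*T_i\iota^*=\pm T_i^{-1}$ on each weight space of $K_i'$. Hence
$$T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}f_{i_k}(x)=\pm\,\iota^*\tilde f_{\beta_k}(x^{-1}).$$
Applying $\iota^*$ to (1) and (2) gives these relations for the reversed order, with the same constants up to sign. The uniqueness statement now proves (b); no power of $x$ appears, because the degrees already match. ∎
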